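\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{informal}{Theorem}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sym}{\mathbb{S}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\E}{E}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}

\title{Estimated Correlations Overstate the Coverage of\\ Simultaneous Confidence Intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Simultaneous confidence intervals and max-$t$ tests are usually calibrated by simulating a Gaussian maximum under an estimated correlation matrix. Existing theory bounds the size of the resulting error but does not give its direction. We determine the direction for Gaussian samples. For every covariance matrix, dimension, sample size and nonnegative threshold, the plug-in coverage probability is at least the true one in expectation, and each additional observation reduces the bias. Both statements are strict at positive thresholds unless the covariance has rank one. As a consequence, a max-$t$ test calibrated on an independent reference sample over-rejects on average over every range of levels $(0,\alpha)$ with $\alpha\le1/2$. The results follow from a geometric inequality: projecting a finite set of directions along a random line makes their standardized Gaussian maximum stochastically smaller above zero. We also prove that Tukey's conjecture for correlated means holds on average over a Wishart covariance matrix, for any number of means. We do not settle that conjecture for an individual matrix.
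\end{abstract}

\section{Introduction}

The max-$t$ method is a standard way to report many confidence intervals at once. The analyst standardizes each estimate and takes as critical value a quantile of the largest standardized error. In a Gaussian model, this quantile is determined by the correlation matrix of the estimates.

That matrix is seldom known, so an estimate is put in its place. This is the basis of general-purpose simultaneous inference \citep{hothorn}, of sup-$t$ bands in econometrics \citep{mopm}, and of adjusted $p$-values in genetics \citep{conneely}. The studentized Gaussian multiplier bootstrap computes the same plug-in distribution. In genetics, the correlations often come from a separate reference sample \citep{liu}.

Comparison inequalities show that the plug-in distribution is close to the true one in large samples \citep{cck13,cck15}. They bound the absolute error, and so leave open whether estimating the correlations makes the method conservative or liberal. The answer is easy for two-sided intervals and independent estimates, because any estimated correlation is then spurious and raises the computed coverage \citep{sidak}. When the true correlations are nonzero, sampling error can weaken them as well as strengthen them. To our knowledge, the direction of the net effect has not been established.

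In this paper, we show that the direction is the same for every covariance matrix.

\begin{informal}[Informal]
The coverage probability computed from a Gaussian sample covariance matrix is, in expectation, at least the coverage probability computed from the true covariance matrix. The gap decreases with every additional observation.
\end{informal}

The result is exact in finite samples. It covers one-sided and two-sided intervals and any finite family of contrasts, and it allows the dimension to exceed the sample size.

The same inequality bears on the generalized Tukey conjecture, which asserts that the studentized range critical value is conservative for all pairwise comparisons of arbitrarily correlated normal means. We prove that the coverage is at least nominal on average when the covariance matrix is drawn from a Wishart distribution with diagonal scale. This is weaker than the conjecture, which concerns each matrix separately and which we leave open.

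\subsection{Illustration}\label{sec:illustration}

Consider two standard normal estimates with correlation $\cos\omega$, where $\omega\in[0,\pi]$. By the formula of \citet{plackett}, the probability that both are at most $c>0$ is
\[
H(\omega)=\Phi(c)-\frac1{2\pi}\int_0^\omega\exp\Big(-\frac{c^2}{1+\cos t}\Big)\,dt .
\]
The integrand is decreasing, so $H$ is convex.

Now observe $\nu$ independent copies of the pair. Collect them in vectors $a_1,a_2\in\R^\nu$, and let $\widehat\omega$ be the angle between these vectors. Take an independent $w\sim\N(0,I_\nu)$. The probability that $w^\top a_1$ and $w^\top a_2$ have opposite signs is $\widehat\omega/\pi$ given the data, and it is $\omega/\pi$ given $w$. Hence $\E\widehat\omega=\omega$, and Jensen's inequality gives $\E H(\widehat\omega)\ge H(\omega)$.

With more estimates, the coverage is no longer a sum of functions of single angles, and this argument is unavailable. Our proof instead expands the bias over subsets of the estimates and shows that all terms have the same sign.

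\subsection{Related Work}

The classical comparison inequalities for Gaussian maxima require either an entrywise ordering of the correlations \citep{slepian} or independence on one side \citep{sidak,royen}. A sample correlation matrix and its population counterpart are generally related in neither way. \citet{mulgund} recently proved that the regular simplex gives the stochastically largest one-sided maximum. That result identifies the worst correlation matrix, whereas ours compares an arbitrary matrix with its own estimate.

At threshold zero, our inequality is an equality. This is a known phenomenon: the expected solid angle of a cone, and more generally its conic intrinsic volumes, behave predictably under random linear maps \citep{alw,gkz}. Our contribution concerns positive thresholds, which are the ones used for inference.

For pairwise comparisons, \citet{hayter} proved Tukey's conjecture for independent means. \citet{brown} treated three correlated means, and \citet{nishiyama} treated four. See \citet{ht} for background.

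The proof owes two ideas to \citet{royen}: expanding a Gaussian probability over principal minors, and passing from one degree of freedom to three. His minors come from a covariance matrix. Ours come from an indefinite matrix with one positive eigenvalue, and this signature is what fixes their signs. The differential operators that produce them are Capelli operators \citep{howe}, whose needed properties we derive directly.

\section{Preliminaries}

\subsection{The Distribution of the Maximum}

Let $\Sigma$ be a positive semidefinite $m\times m$ matrix with positive diagonal, and let $Z\sim\N(0,\Sigma)$. We define
\[
M=\max_{1\le i\le m}\frac{Z_i}{\sqrt{\Sigma_{ii}}},\qquad F_\Sigma(c)=\Pr(M\le c).
\]
The function $F_\Sigma$ is continuous and depends on $\Sigma$ only through its correlations. It is the simultaneous coverage of one-sided intervals with critical value $c$. We write $c_\beta(\Sigma)$ for the upper $\beta$-quantile of $M$.

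Two-sided intervals are covered by replacing $Z$ with $(Z,-Z)$. A family of contrasts is covered by replacing $Z$ with the vector of those contrasts. Both replacements may produce a singular matrix, which all of our results allow.

\subsection{Estimators}

Let $\xi_1,\xi_2,\dots$ be independent $\N(0,\Sigma)$ vectors and put
\[
S_\nu=\sum_{t=1}^\nu\xi_t\xi_t^\top,\qquad \nu\ge1 .
\]
The \emph{plug-in distribution} is $F_{S_\nu}$, and the \emph{plug-in critical value} is $c_\beta(S_\nu)$. If the mean is estimated, the centered sum of squares from $\nu+1$ observations has the same law as $S_\nu$. Proofs of all results are given in the appendix.

\section{The Projection Inequality}

Arrange $\nu+1$ observations as the rows of a matrix, so that each variable is a vector in $\R^{\nu+1}$. Deleting an observation projects these vectors along a coordinate axis. Since the law of the data is rotation invariant, the axis may as well be uniformly random. The following theorem describes the effect of such a projection on any fixed set of vectors.

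\begin{theorem}\label{thm:proj}
Let $n\ge2$ and let $A$ be an $n\times m$ matrix with nonzero columns. Let $u$ be uniform on the unit sphere of $\R^n$, and put $\Pi=I-uu^\top$. For every $c\ge0$,
\[
\E F_{A^\top\Pi A}(c)\ \ge\ F_{A^\top A}(c).
\]
The inequality is strict if $c>0$ and $\rank A\ge2$. Otherwise it is an equality.
\end{theorem}

The projected vectors are restandardized, so every marginal distribution is unchanged. The theorem is therefore a statement about dependence alone. Applying it repeatedly gives the same conclusion for a uniformly random orthogonal projection of any positive rank.

The idea of the proof is as follows. If $y\sim\N(0,V)$, then the two-sided coverage event for a contrast $a$ is $a^\top Xa\le0$, where $X=yy^\top-c^2V$. We pass from $V=I$ to $V=\Pi$ through a sequence of random rank-one contractions. An exact identity writes the change in a smoothed coverage probability at each step as a sum over subsets $J$ of the contrasts. Each term is a principal minor indexed by $J$, multiplied by a mixed derivative of sign $(-1)^{|J|}$. Because $X$ has at most one positive eigenvalue, the minor has sign $(-1)^{|J|-1}$ wherever the derivative is nonzero. Hence the terms cannot cancel.

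\section{The Bias of Plug-in Calibration}

\subsection{Coverage Probabilities}

Our main statistical result gives the direction of the bias and its dependence on the sample size.

\begin{theorem}\label{thm:bias}
For every $\Sigma$, every $\nu\ge1$ and every $c\ge0$,
\[
\E\big[F_{S_\nu}(c)\mid S_{\nu+1},S_{\nu+2},\dots\big]\ \ge\ F_{S_{\nu+1}}(c)\quad\text{almost surely.}
\]
Consequently,
\[
\E F_{S_1}(c)\ \ge\ \E F_{S_2}(c)\ \ge\ \cdots\ \ge\ \lim_{\nu\to\infty}\E F_{S_\nu}(c)=F_\Sigma(c).
\]
All of these inequalities are strict if $c>0$ and $\rank\Sigma\ge2$.
\end{theorem}

In other words, the plug-in coverage is a reverse submartingale in the sample size. No relation between $m$ and $\nu$ is needed. Apart from rank-one matrices, for which the correlations are estimated without error, there is no covariance structure under which the plug-in coverage at a positive threshold is unbiased or conservative.

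\subsection{Critical Values and Test Size}

Theorem~\ref{thm:bias} concerns a fixed threshold. We next translate it into statements about critical values and rejection rates. Suppose that $Z\sim\N(0,\Sigma)$ is independent of the sample, and that its variances are known. This is the setting of standardized summary statistics with a separate reference sample. The \emph{plug-in $p$-value} is $\widehat p=1-F_{S_\nu}(M)$.

\begin{corollary}\label{cor:size}
Suppose that $\rank\Sigma\ge2$. For every $\nu\ge1$ and every $\alpha\in(0,1/2]$,
\[
\int_0^\alpha\E c_\beta(S_\nu)\,d\beta<\int_0^\alpha c_\beta(\Sigma)\,d\beta
\qquad\text{and}\qquad
\int_0^\alpha\Pr(\widehat p\le\beta)\,d\beta>\int_0^\alpha\beta\,d\beta .
\]
\end{corollary}

Thus $\widehat p$ is never a valid $p$-value when the rank is at least two: every interval $(0,\alpha)$ contains levels at which the test over-rejects. The corollary averages over levels and makes no claim about a single prescribed level. Its first inequality involves only the sample. Its second does not cover statistics that are studentized with the same sample.

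\section{Pairwise Comparisons of Correlated Means}

Let $Y\sim\N(\theta,\sigma^2V)$ in $\R^k$, where $V$ is known. Let $s$ be independent of $Y$, with $ds^2/\sigma^2\sim\chi^2_d$. Write $q$ for the upper $\alpha$-quantile of the studentized range with $k$ means and $d$ degrees of freedom. The Tukey--Kramer intervals for the differences $\theta_i-\theta_j$ are
\[
Y_i-Y_j\ \pm\ \frac{q\,s}{\sqrt2}\sqrt{V_{ii}+V_{jj}-2V_{ij}} .
\]
Let $C(V)$ be their simultaneous coverage probability. By construction $C(I)=1-\alpha$, and the generalized Tukey conjecture states that $C(V)\ge1-\alpha$ for all $V$.

\begin{corollary}\label{cor:tukey}
Let $k\ge3$, $\nu\ge1$ and $\alpha\in(0,1)$. If $V$ is Wishart with $\nu$ degrees of freedom and a positive diagonal scale matrix, then $\E C(V)>1-\alpha$.
\end{corollary}

The matrix $V$ here is the covariance of a $\nu$-factor model with independent Gaussian loadings. It is strongly correlated for small $\nu$ and nearly diagonal for large $\nu$. The corollary also shows that average coverage over such random matrices can never reveal a counterexample to the conjecture.

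\section{Conclusion}

We have shown that replacing a covariance matrix by a Gaussian sample covariance biases the computed simultaneous coverage upward, in every dimension and at every sample size. The source of the bias is geometric: a random projection increases the dependence among standardized contrasts, as measured by their maximum.

Three questions remain. The first is whether Theorem~\ref{thm:proj} holds when $\Pi$ is replaced by a uniformly rotated matrix with an arbitrary spectrum. The second is whether a version of Corollary~\ref{cor:size} holds when one sample is used both to studentize and to calibrate. The third is Tukey's conjecture for an individual matrix. Our argument uses invariance under the full orthogonal group, whereas that problem supplies only invariance under permutations.

\appendix

\section{Proofs of Main Results}

\subsection{Technical Lemmas}

Fix $n\ge2$ and let $\Sym$ be the space of real symmetric $n\times n$ matrices. For a square matrix $T$, let $e_j(T)$ be the sum of its principal minors of order $j$, with $e_0=1$. Then $\det(I+T)=\sum_je_j(T)$, and $e_j(TT')=e_j(T'T)$ also for rectangular factors.

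For $0\le j\le n$, let $D_j$ be the linear differential operator on $\Sym$, of order $j$ and with polynomial coefficients, defined by
\[
D_j\,e^{\tr(\Theta X)}=e_j(X\Theta)\,e^{\tr(\Theta X)},\qquad \Theta\in\Sym .
\]
It is obtained from the polynomial $e_j(X\Theta)$ by replacing $\Theta$ with the symmetric gradient in $X$ and placing all derivatives on the right. For real $\lambda>n-1$, put
\[
[\lambda]_j=\lambda(\lambda-1)\cdots(\lambda-j+1)>0,\qquad
P_\lambda=\sum_{j=0}^n\frac{2^j}{[\lambda]_j}\,D_j ,
\]
with $[\lambda]_0=1$.

\begin{lemma}\label{lem:operators}
\emph{(a)} If $\psi$ is smooth and $T$ is an $n\times n$ matrix, then applying $D_j$ to $X\mapsto\psi(TXT^\top)$ gives $(D_j\psi)(TXT^\top)$.

\emph{(b)} If $\psi(X)=f(a_1^\top Xa_1,\dots,a_m^\top Xa_m)$ with $f$ smooth, then
\[
D_j\psi(X)=\sum_{|J|=j}\det(X_J)\,\partial_Jf ,
\]
where $J\subseteq\{1,\dots,m\}$, $X_J=(a_i^\top Xa_l)_{i,l\in J}$ and $\partial_J=\prod_{i\in J}\partial_i$.
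\end{lemma}

\begin{proof}
At a fixed $X$, both sides of each identity are finite linear combinations of derivatives of $\psi$, or of $f$, at one point. It therefore suffices to check exponentials. For (a), take $\psi(X)=e^{\tr(\Theta X)}$ and use $e_j(XT^\top\Theta T)=e_j(TXT^\top\Theta)$. For (b), take $f(x)=e^{\sum_it_ix_i}$, so that $\Theta=A\operatorname{diag}(t)A^\top$, where $A$ has columns $a_i$. Then
\[
e_j(X\Theta)=e_j\big(A^\top XA\operatorname{diag}(t)\big)=\sum_{|J|=j}\det(X_J)\prod_{i\in J}t_i .\qedhere
\]
\end{proof}

For real $\lambda>n-1$, let $W_\lambda$ have the Wishart density proportional to $\det(W)^{(\lambda-n-1)/2}e^{-\tr(W)/2}$ on positive definite matrices. We use the standard facts that $\E e^{\tr(\Theta W_\lambda)}=\det(I-2\Theta)^{-\lambda/2}$ for small $\Theta$, and that each principal minor of order $j$ has mean $[\lambda]_j$ \citep[Chapter 3]{muirhead}. The next lemma shows that $P_\lambda$ adds two degrees of freedom.

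\begin{lemma}\label{lem:wishart}
For every polynomial $\psi$ on $\Sym$ and every $\lambda>n-1$,
\[
\E\psi(W_{\lambda+2})=\E(P_\lambda\psi)(W_\lambda).
\]
\end{lemma}

\begin{proof}
Take $\Theta$ small and put $\Gamma=(I-2\Theta)^{-1}$. Exponential tilting by $\Theta$ turns the law of $W_\lambda$ into that of $\Gamma^{1/2}W_\lambda\Gamma^{1/2}$. Hence
\[
\E\big[e_j(W_\lambda\Theta)e^{\tr(\Theta W_\lambda)}\big]
=\det(\Gamma)^{\lambda/2}\,\E e_j(W_\lambda\Theta'),\qquad
\Theta'=\Gamma^{1/2}\Theta\Gamma^{1/2}.
\]
By orthogonal invariance we may diagonalize $\Theta'$, which gives $\E e_j(W_\lambda\Theta')=[\lambda]_j\,e_j(\Gamma\Theta)$. Multiplying by $2^j/[\lambda]_j$ and summing over $j$ yields
\[
\det(\Gamma)^{\lambda/2}\det(I+2\Gamma\Theta)=\det(\Gamma)^{(\lambda+2)/2}.
\]
This proves the identity for $\psi(X)=e^{\tr(\Theta X)}$. Differentiating in $\Theta$ at zero proves it for polynomials.
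\end{proof}

We now define the random contractions. Let $G$ be an $n\times r$ standard Gaussian matrix independent of $W_\lambda$, and put
\[
S=W_\lambda+GG^\top,\qquad U=S^{-1/2}G,\qquad B_{\lambda,r}=I-UU^\top .
\]
The map $(S,U)\mapsto(W_\lambda,G)$ has Jacobian $\det(S)^{r/2}$. Thus the joint density of $(S,U)$ is proportional to
\[
\det(S)^{(\lambda+r-n-1)/2}e^{-\tr(S)/2}\cdot\det(I-UU^\top)^{(\lambda-n-1)/2}
\]
on $S\succ0$ and $UU^\top\prec I$. It follows that $S$ has the law of $W_{\lambda+r}$ and is independent of $B_{\lambda,r}$. Moreover, $W_\lambda=S^{1/2}B_{\lambda,r}S^{1/2}$, and the law of $B_{\lambda,r}$ is invariant under orthogonal conjugation.

For $r=1$, the vector $U$ has a uniform direction and an independent squared length with law $\mathrm{Beta}(n/2,(\lambda-n+1)/2)$. So the law of $B_{\lambda,1}$ is weakly continuous in $\lambda$, and
\begin{equation}\label{eq:limits}
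B_{\lambda,1}\Rightarrow\Pi\ \text{ as }\lambda\downarrow n-1,\qquad
B_{\lambda,1}\Rightarrow I\ \text{ as }\lambda\to\infty .
\end{equation}
For a random positive semidefinite $V$ and a fixed $Q\in\Sym$, write
\[
V*Q=V^{1/2}OQO^\top V^{1/2},
\]
where $O$ is an independent Haar orthogonal matrix. The following identity is the main step of the proof. It places no sign condition on $Q$.

\begin{lemma}\label{lem:identity}
For every $Q\in\Sym$, every smooth $\psi$ on $\Sym$ and every $\lambda>n-1$,
\[
\E\psi(B_{\lambda,1}*Q)-\E\psi(B_{\lambda+2,1}*Q)
=-\sum_{j=1}^n\gamma_j(\lambda)\,\E(D_j\psi)(B_{\lambda,3}*Q),
\]
where $\gamma_j(\lambda)=2^j\big(1/[\lambda]_j-1/[\lambda+1]_j\big)>0$.
\end{lemma}

\begin{proof}
We use three facts about the zonal polynomials $C_\kappa$, indexed by partitions $\kappa$ with at most $n$ parts \citep[Section 7.2]{muirhead}.
\begin{enumerate}
\item They span the polynomials on $\Sym$ that are invariant under orthogonal conjugation, and $C_\kappa(I)>0$.
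\item For positive definite $V$ and any $Q\in\Sym$,
\begin{equation}\label{eq:zonal}
\int C_\kappa(V^{1/2}OQO^\top V^{1/2})\,dO=\frac{C_\kappa(V)\,C_\kappa(Q)}{C_\kappa(I)} .
\end{equation}
\item For $\lambda>n-1$, the number $w_\kappa(\lambda)=\E C_\kappa(W_\lambda)/C_\kappa(I)$ is positive. It equals $2^{|\kappa|}$ times the generalized rising factorial $(\lambda/2)_\kappa$.
\end{enumerate}
Fix $\kappa$ and write $w=w_\kappa$. Apply $P_\lambda$ in the variable $Q$ to \eqref{eq:zonal}, use Lemma~\ref{lem:operators}(a), and set $Q=I$. This shows that $P_\lambda C_\kappa$ is a constant multiple of $C_\kappa$ on positive definite matrices, and hence everywhere. Lemma~\ref{lem:wishart} identifies the constant:
\begin{equation}\label{eq:eigen}
P_\lambda C_\kappa=\frac{w(\lambda+2)}{w(\lambda)}\,C_\kappa .
\end{equation}
Next, applying \eqref{eq:zonal} to $W_\lambda=S^{1/2}B_{\lambda,r}S^{1/2}$ gives $\E C_\kappa(B_{\lambda,r})/C_\kappa(I)=w(\lambda)/w(\lambda+r)$. A second application gives
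\begin{equation}\label{eq:beta}
\E C_\kappa(B_{\lambda,r}*Q)=\frac{w(\lambda)}{w(\lambda+r)}\,C_\kappa(Q).
\end{equation}
By \eqref{eq:eigen} and \eqref{eq:beta}, the identities
\begin{align*}
\E(P_{\lambda+1}\psi)(B_{\lambda,3}*Q)&=\E\psi(B_{\lambda,1}*Q),\\
\E(P_{\lambda}\psi)(B_{\lambda,3}*Q)&=\E\psi(B_{\lambda+2,1}*Q)
\end{align*}
hold for $\psi=C_\kappa$. Indeed, both sides of the first equal $C_\kappa(Q)\,w(\lambda)/w(\lambda+1)$, and both sides of the second equal $C_\kappa(Q)\,w(\lambda+2)/w(\lambda+3)$.

The two identities therefore hold for all invariant polynomials. They extend to all polynomials by averaging $\psi$ over orthogonal conjugation, which commutes with $P_\lambda$ and preserves the laws involved. All the random matrices above have operator norm at most $\|Q\|$. On that compact set, a smooth function and its derivatives up to order $n$ can be approximated uniformly by a polynomial and its derivatives. So the identities hold for smooth $\psi$, and subtracting them proves the lemma.
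\end{proof}

Finally, we construct a smoothed coverage indicator to which Lemma~\ref{lem:identity} can be applied. Fix nonzero $a_1,\dots,a_m\in\R^n$ and $c>0$. For a matrix $X$ and a vector $y$, abbreviate $X^{il}=a_i^\top Xa_l$ and $y^i=a_i^\top y$.

For $\eps>0$, choose a smooth nondecreasing function $\eta$ that equals $0$ on $(-\infty,\eps]$ and $1$ on $[2\eps,\infty)$. Choose a smooth function $\tau$ that equals $0$ on $(-\infty,0]$ and $1$ on $[\eps/2,\infty)$. Define the smooth function
\[
\psi_\eps(X)=1+\frac12\sum_{\emptyset\ne K\subseteq\{1,\dots,m\}}(-1)^{|K|}
\prod_{i\in K}\eta(X^{ii})\prod_{\substack{i,l\in K\\ i<l}}\tau(X^{il}).
\]

\begin{lemma}\label{lem:sign}
Let $X_0=yy^\top-c^2V$ with $y\in\R^n$ and $V\succeq0$, and let $I_\pm=\{i:X_0^{ii}\ge\eps,\ \pm y^i>0\}$. Then:

\emph{(a)} For all $X$ in a neighborhood of $X_0$ in $\Sym$,
\[
\psi_\eps(X)=\frac12\prod_{i\in I_+}\big(1-\eta(X^{ii})\big)+\frac12\prod_{i\in I_-}\big(1-\eta(X^{ii})\big).
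\]

\emph{(b)} For $j\ge1$, every term obtained by applying Lemma~\ref{lem:operators}(b) to either product is nonpositive at $X_0$. In particular, $D_j\psi_\eps(X_0)\le0$.

\emph{(c)} We have $0\le\psi_\eps(X_0)\le1$, and as $\eps\downarrow0$,
\[
\psi_\eps(X_0)\to\frac12\mathbf 1\big\{y^i\le c\sqrt{V^{ii}}\ \text{for all }i\big\}
+\frac12\mathbf 1\big\{-y^i\le c\sqrt{V^{ii}}\ \text{for all }i\big\}.
\]
\end{lemma}

\begin{proof}
If $X_0^{ii}\ge\eps$ then $y^i\ne0$. So any $i\notin I_+\cup I_-$ has $X_0^{ii}<\eps$, and $\eta(X^{ii})=0$ near $X_0$. For $i,l\in I_+\cup I_-$, two applications of the Cauchy--Schwarz inequality give
\[
\operatorname{sgn}(y^iy^l)\,X_0^{il}\ \ge\ \sqrt{(c^2V^{ii}+\eps)(c^2V^{ll}+\eps)}-c^2\sqrt{V^{ii}V^{ll}}\ \ge\ \eps .
\]
Near $X_0$, therefore, $\tau(X^{il})$ equals $1$ if $i$ and $l$ lie in the same set and $0$ otherwise. Only subsets $K$ of $I_+$ or of $I_-$ contribute to $\psi_\eps$. Expanding the two products gives (a), and (c) follows from (a).

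For (b), let $J$ be a subset of $I_+$ or of $I_-$ with $|J|=j\ge1$. The mixed derivative $\partial_J$ of the corresponding product is zero or has sign $(-1)^j$. The matrix $(X_0)_J$ is a rank-one matrix minus a positive semidefinite matrix, so it has at most one positive eigenvalue. Its diagonal is positive, so it has exactly one. Hence $(-1)^{j-1}\det(X_0)_J\ge0$, and the term is nonpositive.
\end{proof}

\subsection{The Projection Inequality (Theorem~\ref{thm:proj})}

\begin{proof}
Let $a_1,\dots,a_m$ be the columns of $A$ and let $z\sim\N(0,I_n)$ be independent of $u$. Each $\Pi a_i$ is nonzero almost surely. If $\rank A=1$, projection does not change the correlations, so equality holds. If $c=0$, the two sides are the probabilities that $\Pi z$ and $z$ lie in the cone $\{y:A^\top y\le0\}$. Both vectors have a uniformly distributed direction, so equality holds again.

Assume from now on that $c>0$ and $\rank A\ge2$. Deleting a column that is a positive multiple of another changes neither side, so we assume that there are no such columns.

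\emph{Step 1: the inequality.} Condition on $z$ and put $Q=zz^\top-c^2I$. Then
\[
V*Q=yy^\top-c^2V,\qquad y=V^{1/2}Oz,
\]
which has the form required by Lemma~\ref{lem:sign}. Put $h(\lambda)=\E\psi_\eps(B_{\lambda,1}*Q)$. Lemmas~\ref{lem:identity} and~\ref{lem:sign}(b) give
\begin{equation}\label{eq:step}
h(\lambda)-h(\lambda+2)\ \ge\ \gamma_2(\lambda)\,\E\big[-D_2\psi_\eps(B_{\lambda,3}*Q)\big]\ \ge\ 0 .
\end{equation}
Letting $\lambda\downarrow n-1$ and using \eqref{eq:limits} gives $\E\psi_\eps(\Pi*Q)\ge h(n+1)$. Iterating \eqref{eq:step} from $n+3$ and using \eqref{eq:limits} gives $h(n+3)\ge\E\psi_\eps(I*Q)$. Together with \eqref{eq:step} at $\lambda=n+1$, this yields
\[
\E\psi_\eps(\Pi*Q)-\E\psi_\eps(I*Q)\ \ge\ \gamma_2(n+1)\,\E\big[-D_2\psi_\eps(B_{n+1,3}*Q)\big].
\]
Now integrate over $z$, so that $y\sim\N(0,V)$ given $V$, and let $\eps\downarrow0$. By Lemma~\ref{lem:sign}(c), bounded convergence and the symmetry of $y$,
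\begin{equation}\label{eq:gap}
\E F_{A^\top\Pi A}(c)-F_{A^\top A}(c)\ \ge\ \gamma_2(n+1)\liminf_{\eps\downarrow0}\E\big[-D_2\psi_\eps(yy^\top-c^2V)\big]\ \ge\ 0,
\end{equation}
where $V=B_{n+1,3}$ on the right.

\emph{Step 2: strictness.} The matrix $V$ in \eqref{eq:gap} is positive definite almost surely. By Fatou's lemma, it suffices to show that the lower limit is positive conditionally on each such $V$. Consider the polyhedron
\[
\mathcal K=\big\{y:y^i\le c\sqrt{V^{ii}}\ \text{for all }i\big\}.
\]
The $i$-th constraint touches the ellipsoid $y^\top V^{-1}y\le c^2$ at the point $cVa_i/\sqrt{V^{ii}}$, where all other constraints are strict. So the constraints define distinct facets. Since $\rank A\ge2$, the polyhedron has a face of codimension two, and such a face lies in exactly two facets. Choose $y_*$ in its relative interior. Exactly two constraints, say $i$ and $l$, are active at $y_*$, and $a_i,a_l$ are linearly independent.

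Write $X=yy^\top-c^2V$. At $y=y_*$ we have
\[
X^{ii}=X^{ll}=0,\qquad X^{il}=c^2\big(\sqrt{V^{ii}V^{ll}}-V^{il}\big)>0 .
\]
Hence there are $\delta>0$ and a neighborhood $N$ of $y_*$, neither depending on $\eps$, on which $y^i,y^l>0$, all other constraints are strict, and $(X^{il})^2-X^{ii}X^{ll}\ge\delta$. On $N$ we have $I_+\subseteq\{i,l\}$. By Lemma~\ref{lem:sign}(b), we may keep only the term $J=\{i,l\}$ of the first product:
\[
-D_2\psi_\eps(X)\ \ge\ \frac\delta2\,\eta'(X^{ii})\,\eta'(X^{ll})\,\mathbf 1\{y\in N\}.
\]
The map $y\mapsto(X^{ii},X^{ll})$ has rank two at $y_*$, and $y$ has a positive continuous density. So the law of $(X^{ii},X^{ll})$ on the event $\{y\in N\}$ dominates a positive multiple of Lebesgue measure near $(0,0)$. The function $\eta'$ is a probability density supported on $[\eps,2\eps]$. The expectation of the right side is therefore bounded away from zero as $\eps\downarrow0$.
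\end{proof}

\subsection{Monotone Bias (Theorem~\ref{thm:bias})}

\begin{proof}
Let $A$ be the $(\nu+1)\times m$ matrix with rows $\xi_1^\top,\dots,\xi_{\nu+1}^\top$. Almost surely its columns are nonzero and its rank is $\min(\nu+1,\rank\Sigma)$.

Replace $A$ by $OA$, where $O$ is an independent Haar orthogonal matrix of order $\nu+1$. This does not change the law of the sequence of observations. It leaves $S_{\nu+1}=A^\top A$ and all later matrices unchanged. It replaces $S_\nu$ by $A^\top(I-uu^\top)A$, where $u^\top$ is the last row of $O$. The vector $u$ is uniform on the sphere and independent of the observations. Theorem~\ref{thm:proj}, applied conditionally on the observations, gives the first claim and its strict form.

Taking expectations shows that $\E F_{S_\nu}(c)$ decreases in $\nu$. To find the limit, note that $S_\nu/\nu\to\Sigma$ almost surely. The map $\Sigma\mapsto F_\Sigma(c)$ is continuous on matrices with positive diagonal, because $M$ has no atoms. Bounded convergence completes the proof.
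\end{proof}

\subsection{Critical Values and Test Size (Corollary~\ref{cor:size})}

\begin{proof}
Put $t=c_\alpha(\Sigma)$. Since $M$ is at least a standard normal variable and $\alpha\le1/2$, we have $t\ge0$. For any covariance matrix $\Sigma'$ with positive diagonal,
\[
\int_0^\alpha c_\beta(\Sigma')\,d\beta\ \le\ \alpha t+\int_0^1\big(c_\beta(\Sigma')-t\big)_+\,d\beta
=\alpha t+\int_t^\infty\big(1-F_{\Sigma'}(c)\big)\,dc ,
\]
with equality when $\Sigma'=\Sigma$. Take $\Sigma'=S_\nu$, take expectations and apply Theorem~\ref{thm:bias} at each $c>t$. This gives the first inequality.

For the second, let $p=1-F_\Sigma(M)$, which is uniform on $(0,1)$. On the event $\{p<\alpha\}$ we have $M>t\ge0$. Independence and Theorem~\ref{thm:bias} then give $\E[\widehat p\mid M]<p$ on this event. Hence
\[
\int_0^\alpha\Pr(\widehat p\le\beta)\,d\beta=\E(\alpha-\widehat p)_+
\ge\E\big[(\alpha-\widehat p)\mathbf 1\{p<\alpha\}\big]
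>\E(\alpha-p)_+=\frac{\alpha^2}2 .\qedhere
\]
\end{proof}

\subsection{Pairwise Comparisons (Corollary~\ref{cor:tukey})}

\begin{proof}
Let $\Delta$ be the diagonal scale matrix. Let $L$ be the $k(k-1)\times k$ matrix that maps a vector to all of its ordered pairwise differences. Then
\[
C(V)=\E_s\,F_{LVL^\top}\Big(\frac{q\,s}{\sqrt2\,\sigma}\Big).
\]
The matrix $LVL^\top$ has the law of $S_\nu$ for $\Sigma=L\Delta L^\top$, which has rank $k-1\ge2$. Applying Theorem~\ref{thm:bias} conditionally on $s$ gives $\E C(V)>C(\Delta)$. The theorem of \citet{hayter} states that $C(\Delta)\ge1-\alpha$ for every positive diagonal matrix $\Delta$, which completes the proof.
\end{proof}

\end{document}
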